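\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cC}{\mathcal C}\nc{\cE}{\mathcal E}
\nc{\cF}{\mathcal F}\nc{\cG}{\mathcal G}\nc{\cL}{\mathcal L}\nc{\cN}{\mathcal N}
\nc{\cO}{\mathcal O}\nc{\sH}{\mathscr H}\nc{\sD}{\mathscr D}\nc{\sV}{\mathscr V}
\nc{\bA}{\mathbb A}\nc{\bD}{\mathbb D}\nc{\bF}{\mathbb F}\nc{\bN}{\mathbb N}
\nc{\bP}{\mathbb P}\nc{\bW}{\mathbb W}\nc{\bZ}{\mathbb Z}\nc{\bGm}{\mathbb G_m}
\nc{\bQl}{\overline{\mathbb Q}_\ell}\nc{\bq}{\mathbf q}
\nc{\Fl}{\mathrm{Fl}}\nc{\IC}{\mathrm{IC}}\nc{\Ad}{\mathrm{Ad}}\nc{\CH}{\mathrm{CH}}
\nc{\pos}{\operatorname{pos}}\nc{\Hom}{\operatorname{Hom}}
\nc{\Spec}{\operatorname{Spec}}\nc{\ch}{\operatorname{ch}}

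\begin{document}

\title[Orbit closures in loop spaces of symmetric varieties]{Singularities of orbit closures in loop spaces of symmetric varieties: mixed characteristic and modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove pointwise purity and parity vanishing for the IC complexes of parahoric orbit closures in the loop space of any symmetric variety over a local field of odd residue characteristic. The field may be $p$-adic and the group may be wildly ramified. We also construct parity sheaves with modular coefficients for all equivariant local systems on Iwahori orbits, and show that the Hecke action preserves them. This strengthens the main theorems of Chen and Yi. Applications include $\ell$-canonical bases of affine Lusztig--Vogan modules and an answer to their question on the dimensions of closed orbits.
\end{abstract}

\maketitle
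\tableofcontents

\section{Introduction}

Let $F_0$ be a non-archimedean local field whose residue field $\bF_q$ has characteristic $p\neq2$. Let $G$ be a connected reductive group over $F_0$ with an involution $\theta$, and put $X=\{g\in G\mid g\theta(g)=1\}$. The loop space $LX$ is an ind-scheme over $k=\overline{\bF}_q$, defined with Witt vectors when $F_0$ is $p$-adic. An Iwahori subgroup $I\subset LG$ acts on it by $g\cdot x=gx\theta(g)^{-1}$. We study the singularities of the orbit closures.

For Borel orbits on a finite dimensional symmetric variety, purity and parity vanishing go back to Lusztig--Vogan \cite{LV} and Mars--Springer \cite{MS}. Chen and Yi proved them for two families of loop spaces. In \cite{CY1}, $F_0=\bF_q(\!(t)\!)$ and the pair $(G,\theta)$ is constant. In \cite[Theorems 31 and 32]{CY2}, $F_0=\bF_q(\!(t^2)\!)$, the group $G$ is the Weil restriction of a constant group over $\bF_q(\!(t)\!)$, and $\theta(\gamma)(t)=\theta_0(\gamma(-t))$. These theorems are a main input to Chen's work on the twistor line \cite{C}. Their proofs use loop rotation to contract transversal slices, and then Frobenius weights. The first tool is missing over a $p$-adic field, and the second is missing for modular coefficients. We give a proof of parity that needs neither.

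Let $\Lambda$ be $\bQl$ with $\ell\neq p$, or a finite field of characteristic $\ell\nmid2p$. Let $\sD$ be the set of pairs $(\xi,v)$ consisting of an $I$-orbit $j_v:\cO_v\to LX$ and an irreducible equivariant $\Lambda$-local system $\cL_{\xi,v}$ on it. We consider $I$-equivariant constructible complexes $\cF$ supported on finitely many orbits. Following \cite{JMW}, $\cF$ is \emph{$*$-even} (resp.\ \emph{$!$-even}) if every $j_v^*\cF$ (resp.\ $j_v^!\cF$) has cohomology only in even degrees. It is \emph{even} if both conditions hold. For a simple affine reflection $s$, let $\Theta_s$ be convolution with the constant sheaf on the parahoric subgroup $P_s$.

\begin{thm}\label{t:parity}
\begin{itemize}
\item[(i)] For each $(\xi,v)\in\sD$ there is an indecomposable even complex $\cE_{\xi,v}$, unique up to isomorphism, which is supported on $\overline\cO_v$ and restricts to $\cL_{\xi,v}$. Every even complex is a direct sum of even shifts of these.
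\item[(ii)] The functors $\Theta_s$ preserve even complexes.
\end{itemize}
\end{thm}

We normalize IC complexes so that the local system sits in degree $0$.

\begin{thm}\label{t:purity}
Let $\Lambda=\bQl$. Then $\IC_{\xi,v}\cong\cE_{\xi,v}$, so the stalks and costalks of $\IC_{\xi,v}$ along all orbits vanish in odd degrees. In degree $2i$, the only eigenvalue on them of the geometric Frobenius of $\bF_{q^n}$ is $q^{ni}$, for $n$ sufficiently divisible. The same vanishing and purity hold for the IC complexes of equivariant local systems on the orbits of any parahoric subgroup.
\end{thm}

Theorem \ref{t:purity} contains the purity and parity theorems of \cite{CY1,CY2}. It extends them to all pairs $(G,\theta)$, in equal and in mixed characteristic. To our knowledge, Theorem \ref{t:parity} for finite $\Lambda$ is new already for the spaces treated there. It fails for $\ell=2$ (Remark \ref{r:two}). We deduce positivity for $\ell$-analogues of the Kazhdan--Lusztig--Vogan polynomials and torsion-freeness for the cohomology of Bott--Samelson fibers. We also prove a dimension formula for orbits, which settles the question in \cite[Remark 11]{CY2}.

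The proof has three parts. First, we construct finite dimensional charts for loop spaces in mixed characteristic. This is an analogue of a theorem of Drinfeld \cite[Theorem 6.3]{D}. It combines his idea of using $K_{-1}$ with a d\'evissage theorem of Antieau--Mathew--Morrow \cite{AMM}; see \cite{BKV,NV} for the surrounding theory of placid spaces. Second, in place of a contracting slice, we filter each stalk of a Bott--Samelson complex by \emph{generic} stalks on a finite dimensional flag variety. Third, we show that these generic stalks are spanned by algebraic cycles.

Several of the ideas are borrowed. The orbit combinatorics follows Springer and Richardson--Springer \cite{Sp,RS}. Affine versions are in \cite{CY1,CY3} and, for functions on $p$-adic symmetric spaces, in \cite{Sh}. Generating all sheaves from clean ones is a method of Lusztig--Vogan theory. The induction in Proposition \ref{p:stalks} is modeled on the usual proof of parity for Schubert varieties. The decomposition of the diagonal is a standard device for linear varieties, see \cite{T}. Tate properties of finite dimensional symmetric varieties with rational coefficients are studied in \cite{SVW}.

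Section \ref{s:group} fixes notation and Section \ref{s:orbits} describes the orbits. The three parts of the proof occupy Sections \ref{s:placid}, \ref{s:finite} and \ref{s:Hecke}. The two theorems are proved in Section \ref{s:main}, and Section \ref{s:appl} contains the applications.

\section{Group data}\label{s:group}

\subsection{Loop spaces}
Let $\mathfrak o\subset F_0$ be the ring of integers, $\varpi$ a uniformizer, and $F$ the completed maximal unramified extension of $F_0$. For a perfect $\bF_q$-algebra $R$, let $\bW(R)$ be $R[\![\varpi]\!]$ in equal characteristic, and the ring of $\mathfrak o$-Witt vectors otherwise. For an affine $F_0$-scheme $Y$ put $LY(R)=Y(\bW(R)[1/\varpi])$, and put $L^+\bA^N(R)=\bW(R)^N$.

Outside Section \ref{s:finite}, schemes over $k$ or $\bF_q$ are perfect. The words variety, smooth and finitely presented (fp) then refer to perfections. This does not affect \'etale sheaves. Points are $k$-points unless we say otherwise.

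The scheme $X$ is the fixed locus of $\sigma(g)=\theta(g)^{-1}$, so it is smooth over $F_0$. A point $x\in LX$ defines an involution $\psi_x=\Ad_x\circ\theta$ of $G_F$, and the stabilizer of $x$ is $LG^{\psi_x}$.

\subsection{Parahoric subgroups}\label{ss:parahoric}
We refer to \cite{PR,Z,BS} for affine flag varieties. The involution $\theta$ fixes a point of the building of $G_F$. By Steinberg's theorem it preserves a Borel subgroup of the corresponding reductive quotient. So we may choose $I$ to be $\theta$-stable. We replace $F_0$ by a finite unramified extension whenever convenient.

Let $\widetilde W=W\rtimes\Omega$ be the Iwahori--Weyl group. Here $W$ is a Coxeter group with simple reflections $\Sigma$ and length function $l$. For $J\subset\Sigma$ with $W_J$ finite, let $w_J$ be the longest element of $W_J$. Let $P_J$ be the standard parahoric subgroup, $P_J^+$ its pro-unipotent radical, $L_J=P_J/P_J^+$, and $\cB_J=P_J/I$. Put $T=I/I^+$. An automorphism of $G_F$ which preserves $P_J$ acts on the Bruhat--Tits group scheme, hence on the reductive group whose perfection is $L_J$.

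Let ${}^JW$ be the set of $y\in W$ that are minimal in $W_Jy$. We use three standard facts.
\begin{itemize}
\item[(W1)] If $y\in{}^JW$ and $s\in\Sigma$, then either $ys\in{}^JW$, or $ys=ty>y$ for some $t\in J$.
\item[(W2)] If $y\in{}^JW$, then $P_J^+$ acts transitively on the affine space $IyI/I$.
\item[(W3)] If $y$ is minimal in $yW_J$, then $IyI/I\to IyP_J/P_J$ is bijective.
\end{itemize}
Let $\Fl=\bigcup_{y\in W}IyI/I$. Its points are the Iwahori subgroups of $G_F$, and two of them have a relative position $\pos(c,c')\in W$.

\subsection{Square roots}
Since $p\neq2$, squaring is an automorphism of the underlying scheme of any pro-unipotent group. Indeed, on each finite dimensional quotient its inverse is a power map. Square roots therefore preserve closed subgroups and commute with automorphisms.

\begin{lem}\label{l:sqrt}
Let $U$ be a pro-unipotent group with an involution $\psi$.
\begin{itemize}
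\item[(i)] The map $u\mapsto(u\psi(u)^{-1})^{-1/2}u$ is a retraction of $U$ onto $U^\psi$. In particular, $U^\psi$ is connected if $U$ is.
\item[(ii)] Let $U\rtimes\langle\psi\rangle$ act on a nonempty set $E$, with $U$ acting transitively with closed stabilizers. Then $E^\psi$ is nonempty and is a single $U^\psi$-orbit.
\end{itemize}
\end{lem}
\begin{proof}
(i). The element $r=(u\psi(u)^{-1})^{1/2}$ satisfies $\psi(r)=r^{-1}$. Hence $\psi(r^{-1}u)=r\psi(u)=r^{-1}u$.

(ii). Take $e\in E$ and write $\psi e=ue$. Then $g=u^{-1}\psi$ fixes $e$ and commutes with $r=(g^2)^{1/2}\in U_e$. So $gr^{-1}$ is an involution fixing $e$. Write it as $c\psi$ with $c\in U$. Then $\psi(c)=c^{-1}$, so $c\psi=c^{1/2}\psi c^{-1/2}$, and $\psi$ fixes $c^{-1/2}e$. If $e$ and $ue$ are both fixed, then $a=u^{-1}\psi(u)$ lies in $U_e$. The element $ua^{1/2}$ lies in $U^\psi$ and sends $e$ to $ue$.
\end{proof}

Applying (ii) to cosets, we see that taking $\psi$-fixed points preserves surjections of groups with pro-unipotent kernel.

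\section{Orbits parametrization}\label{s:orbits}

\subsection{Iwahori orbits}
For $w\in\widetilde W$ put $LX_w=LX\cap IwI$. This is an fp locally closed subscheme of $LX$. It is empty unless $\theta(w)=w^{-1}$.

\begin{prop}\label{p:orbits}
\begin{itemize}
\item[(i)] $LX_w$ is a finite union of $I$-orbits, each open and closed in it. Each orbit has a point over a finite field, and its orbit maps have \'etale local sections.
\item[(ii)] For $x\in LX_w$, the group $I^{\psi_x}$ is an extension of $T^{w\theta}$ by a connected pro-unipotent group.
\item[(iii)] If $\psi_x(P_J)=P_J$, then $P_J\cdot x$ is closed in $LX$, and $P_J\to P_J\cdot x$ has \'etale local sections.
\end{itemize}
\end{prop}
\begin{proof}
(i). The projection from $IwI$ to the $T$-torsor $N=I^+\backslash IwI/I^+$ commutes with $\sigma$. If $N^\sigma$ is nonempty, it is a torsor under $\{t\in T\mid w\theta(t)=t^{-1}\}$. The identity component of this group is the image of $t\mapsto t\,(w\theta)(t)^{-1}$. So $N^\sigma$ is a finite union of open $T$-orbits, with smooth orbit maps.

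Apply Lemma \ref{l:sqrt}(ii) to $I^+\times I^+$ acting on a fiber. It shows that every point of $N^\sigma$ lifts to some $x\in LX_w$, and its proof produces $x$ over a finite field. Any $R$-point of $LX_w$ in the fiber of $x$ has the form $axb$ with $a,b\in I^+(R)$. Acting by $\theta(b)$ brings it to the form $ux$ with $u\in I^+(R)$. The equation $\sigma(ux)=ux$ says that $\psi_x(u)=u^{-1}$. Hence $u\in I^+\cap\psi_xI^+$ and $ux=u^{1/2}\cdot x$. Thus the preimages of the $T$-orbits in $N^\sigma$ are $I$-orbits, and the orbit maps have \'etale local sections.

(ii). The group $I\cap\psi_xI=I\cap xIx^{-1}$ is an extension of $T$ by the connected group $I^+\cap xI^+x^{-1}$, and $\psi_x$ acts on $T$ by $w\theta$. Now use Lemma \ref{l:sqrt}.

(iii). Repeat the proof of (i) for the map $P_Jx\to L_J$, $gx\mapsto\bar g$. The twisted conjugation orbits of $L_J$ on $\{g\mid\psi_x(g)=g^{-1}\}$ are open with smooth orbit maps, as one sees on tangent spaces. So $P_J\cdot x$ is open and closed in the closed subscheme $LX\cap P_Jx$.
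\end{proof}

Let $\sV$ index the $I$-orbits, and define $w_v$ by $\cO_v\subset LX_{w_v}$. Write $u\leq v$ if $\cO_u\subset\overline\cO_v$. By (i), $u<v$ implies $w_u<w_v$. So $\overline\cO_v$ is a finite union of orbits and is fp closed in $LX$. By (ii), the $\cL_{\xi,v}$ correspond to the characters $\xi$ of the elementary abelian $2$-group $\pi_0(T^{w_v\theta})$. They have rank one and order at most two, and $\sD$ does not depend on $\Lambda$. Since $p$ is odd, their pullbacks to an affine space are constant.

\subsection{Descents and closed orbits}
Let $x\in LX_w$, and let $\omega\in\Omega$ be the element with $w\in W\omega$. Then $y^*=\omega\theta(y)\omega^{-1}$ defines an involution of $(W,\Sigma)$, and $\pos(\psi_xc,\psi_xc')=\pos(c,c')^*$. Consider
\[
\kappa_x:\Fl\to I\backslash LX,\qquad gI\mapsto g^{-1}\cdot x.
\]
This map is invariant under the $\psi_x$-fixed points of any parahoric subgroup, and
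\begin{equation}\label{eq:pos}
\kappa_x(c)\in I\backslash LX_{\pos(c,\psi_xc)\,\omega}.
\end{equation}

A \emph{descent} of $x$ is an $s\in\Sigma$ with $sw<w$. It is \emph{real} if $sw=w\theta(s)$, and \emph{complex} otherwise. We call $x$, and its orbit, \emph{reduced} if all its descents are real.

\begin{lem}\label{l:descent}
Let $x\in\cO_v\subset LX_w$ and $\psi=\psi_x$.
\begin{itemize}
\item[(i)] Let $s$ be a complex descent. Then $w'=sw\theta(s)$ has length $l(w)-2$, and $\cO_v=IsI\cdot x'$ for some $x'\in LX_{w'}$. Thus $\kappa_x$ sends one point of $P_s/I\cong\bP^1$ to the orbit of $x'$, and all other points to $\cO_v$.
\item[(ii)] Let $x$ be reduced, with set of descents $J$. Then $w=w_J\omega$, $J^*=J$ and $\psi(P_J)=P_J$. The images of $I$ and $\psi I$ in $L_J$ are opposite Borel subgroups. For $s\in J$, the map $\kappa_x$ sends two points of $P_s/I$ to $LX_{sw}$, and all other points to $\cO_v$.
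\end{itemize}
In particular, $\cO_v$ is closed if and only if $l(w)=0$.
\end{lem}
\begin{proof}
(i). We have $l(w\theta(s))=l(sw)<l(w)$, so the length formula follows from the exchange condition. Choose $g\in IsI$ with $g^{-1}x\in IswI$. Then $x'=g^{-1}\cdot x$ lies in $IswI\cup Iw'I$. Since $\theta(sw)\neq(sw)^{-1}$, it lies in $LX_{w'}$. Lengths add in $w=sw'\theta(s)$, so $IsI\cdot x'$ is a connected $I$-stable subset of $LX_w$. It contains $x$, so it equals $\cO_v$.

(ii). The group $W_J$ is finite because $J$ is a descent set. Consider the involution $w\theta$ of the root system of $(W,\Sigma)$. It sends $\alpha_s$ to $-\alpha_s$ for $s\in J$. For $s\notin J$ it sends $\alpha_s$ to a positive root, which cannot be a root of $W_J$. So $w_Jw\theta$ preserves the positive roots, and $w=w_J\omega$. For $s\in J$ we get $s^*=w_Jsw_J\in J$. It follows that $\psi(P_J)=P_J$ and that the two Borel subgroups are opposite.

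Their intersection is a maximal torus of $L_J$, and $\psi$ acts on its roots by $-1$. For $s\in J$, the line $P_s/I$ is therefore the flag variety of a $\psi$-stable subgroup of semisimple rank one. The induced involution of this line moves the base point. So it has two fixed points, and a torus in $L_J^\psi$ is transitive on their complement. Since $P_J^\psi\to L_J^\psi$ is onto, the complement maps to $\cO_v$. At a fixed point $c$, the Borel subgroups $c$ and $\psi c$ of $L_J$ share a root subgroup, so they are not opposite. Finally $P_s\cdot x\subset IwI\cup IswI$, so \eqref{eq:pos} shows that $c$ maps to $LX_{sw}$.
\end{proof}

\section{Placidness of orbit closures}\label{s:placid}

\subsection{Charts}
The following weak form of placidness is enough for sheaf theory. Write $\bA^\infty=\varprojlim\bA^n$.

\begin{prop}\label{p:chart}
Let $Y\subset\bA^N$ be a smooth closed $F_0$-subscheme, and let $Z=LY\cap\varpi^{-r}L^+\bA^N$. There are an affine \'etale cover $Z'\to Z$, a variety $S$, and an isomorphism
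\[
Z'\times\bA^\infty\cong S\times\bA^\infty,
\]
all defined over $\bF_q$.
\end{prop}
\begin{proof}
By scaling we may take $r=0$. In mixed characteristic, Weil restriction reduces us to the case where $F_0$ is unramified over $\mathbb Q_p$ and $\varpi=p$. Choose a vector bundle $E\subset Y\times\bA^N$ complementary to the tangent bundle of $Y$.

\emph{Step 1: trivializing $E$.} For perfect $R$ there is an exact sequence, natural in $R$,
\[
K_0(R)=K_0(\bW(R))\longrightarrow K_0(\bW(R)[1/\varpi])\longrightarrow K_{-1}(R).
\]
It comes from the equivalence $K(R)\simeq K(\bW(R)\text{ on }\varpi)$ of nonconnective $K$-theory spectra. In mixed characteristic this equivalence is \cite[Proposition 5.5]{AMM}. In equal characteristic the right side is the fiber of $K(R[\varpi])\to K(R[\varpi^{\pm1}])$. This fiber is $K(R)$, because $K=KH$ for smooth algebras over a perfect ring \cite[Theorem 1.5]{AMM}.

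Every element of $K_{-1}$ of a commutative ring vanishes Nisnevich locally \cite[Theorem 3.7]{D}. Every element of $K_0$ is Zariski locally an integer. So there is an \'etale cover $Z'=\Spec R'$ of $Z$ such that the pullback $M$ of $E$ to $\bW(R')[1/\varpi]$ is stably free on each of finitely many open and closed pieces of $Z'$. Enlarging $N$ adds a trivial summand to $E$ and does not change $Z$. Treating the pieces separately, we may assume that $M$ is free of rank $a>0$.

\emph{Step 2: a tubular neighborhood.} Put
\[
E^{(n)}=\{(z,e)\in LE\mid z\in Z,\ e\in\varpi^nL^+\bA^N\}.
\]
We claim that $\Phi(z,e)=z+e$ is an fp closed embedding $E^{(n)}\to L^+\bA^N$ for large $n$.

Let $f_1,\dots,f_m$ be polynomials over $\mathfrak o$ generating the ideal of $Y$. Let $Z^{(n)}=\Spec R_n$ be the fp closed subscheme of $L^+\bA^N$ on which all $f_i$ are divisible by $\varpi^n$. Then $\Phi(E^{(n)})\subset Z^{(n)}$. Put $A=\varinjlim\bW(R_n)$, and let $z\in A^N$ be the tautological point. The ideal $\mathfrak a\subset A[1/\varpi]$ generated by the $f_i(z)$ is contained in $\varpi A$. The pair $(A,\varpi A)$ is henselian. This property passes to smaller ideals, and depends only on the ideal as a nonunital ring. So $(A[1/\varpi],\mathfrak a)$ is henselian.

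The map $\Phi:E\to\bA^N$ is \'etale along the zero section. Hence $z$ has a unique lift to $E(A[1/\varpi])$ congruent to $(z,0)$ modulo $\mathfrak a$. The coordinates of this lift lie in $A$. So it defines a map $\Psi:Z^{(n_0)}\to E^{(0)}$, for some $n_0$, such that $\Phi\Psi$ is the inclusion.

Now form the analogous henselian pair from the schemes $E^{(n)}$, with the ideal generated by the coordinates of $e$. Both $(z,e)$ and $\Psi\Phi(z,e)$ lift $z+e$ and are congruent to $(z,0)$. By uniqueness they agree on $E^{(n)}$ for large $n$. Thus $\Phi$ identifies $E^{(n)}$ with $\Psi^{-1}(E^{(n)})$. Since $E^{(n)}\subset E^{(0)}$ is fp closed, the claim follows.

\emph{Step 3.} Scale a basis of $M$ so that it lies in $\varpi^n\bW(R')^N$. Its integral span is a copy of $Z'\times L^+\bA^a$ inside $Z'\times_ZE^{(n)}$. This copy is defined by the integrality of $a$ coordinates, that is, by the vanishing of finitely many $\varpi$-adic digits. So it is fp closed. By Step 2, the scheme $Z'\times L^+\bA^a\cong Z'\times\bA^\infty$ is fp over $L^+\bA^N\cong\bA^\infty$. It is therefore the base change of a variety $S$ over a finite dimensional affine space.
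\end{proof}

\subsection{Sheaves}\label{ss:sheaves}
Take $Y=X$, and take $r$ so large that $Z$ contains the finitely many orbits under consideration. Put $C=Z'\times\bA^\infty=S\times\bA^\infty$. We call $Z\xleftarrow{\alpha}C\xrightarrow{\beta}S$ a \emph{chart}.

Consider a finite diagram of fp $Z$-schemes $V$, with local systems of finite monodromy on them. After replacing $S$ by some $S\times\bA^m$, its pullback to $C$ descends to a diagram of $S$-varieties $V_S$. We write $S_v$ for $(\cO_v)_S$. By smooth and proper base change and passage to the limit, $\alpha^*$ and $\beta^*$ commute with $f^*,f_*,f_!$ for separated fp maps $f$, and with $f^!$ for fp locally closed embeddings. Both functors are conservative, and $\beta^*$ is fully faithful. As usual, the $\ell$-adic statements are obtained from those for $\bZ/\ell^n$.

Let $D(I\backslash LX)$ be the category of bounded equivariant complexes which are supported on finitely many orbits and have finite dimensional stalks. Charts show that it is preserved by the gluing functors for open and closed unions of orbits. We write $\cF_S$ for the complex on $S$ with $\beta^*\cF_S=\alpha^*\cF$. The complex $\IC_{\xi,v}$ is the extension of $\cL_{\xi,v}$ which becomes, on charts, the intermediate extension from $S_v$. It is characterized by the usual conditions on stalks and costalks, so it agrees up to shift with that of \cite{CY1,CY2}. Its existence in general is part of Theorem \ref{t:purity}.

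\begin{lem}\label{l:smooth}
Let $V$ be an fp $Z$-scheme which is Zariski locally the product of an orbit and a smooth variety. On a connected component of $V_S$ of dimension $d$, the dualizing complex is $\Lambda[2d](d)$.
\end{lem}
\begin{proof}
It suffices to treat coefficients $\bF_\ell$. By Proposition \ref{p:orbits}, an orbit $I/I^{\psi_x}$ is a limit of homogeneous varieties along smooth affine maps. So $V\times_ZC$ is locally a limit of smooth varieties along smooth affine maps. The functor $R\mathcal Hom(-,\bF_\ell)$ on constructible complexes commutes with pullback to such limits. It is therefore an involution on $V\times_ZC=V_S\times\bA^\infty$, and hence on $V_S$. On $V_S$ it equals $\bD(-\otimes\omega_{V_S})$, where $\bD$ is Verdier duality. So $\omega_{V_S}$ is invertible. The fundamental class $\bF_\ell[2d](d)\to\omega_{V_S}$ is an isomorphism on a nonempty open subset of the component, hence on all of it.
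\end{proof}

To treat parity and purity together, call a complex of $\Lambda$-vector spaces \emph{good} if its odd cohomology vanishes and, when $\Lambda=\bQl$, it satisfies the Frobenius condition of Theorem \ref{t:purity}. For this purpose base points are chosen over finite fields, and local systems of order two carry the Weil structure given by their double covers. Good complexes are stable under extensions, summands, and the operations $\langle m\rangle=[2m](m)$.

\section{Cuspidal sheaves on flag varieties}\label{s:finite}

In this section varieties have finite type over $k$. Let $L$ be a connected reductive group with an involution $\psi$. Let $K=(L^\psi)^\circ$, and let $\cB$ be the flag variety of $L$. The group $K$ has finitely many orbits on $\cB$, and the component groups of the stabilizers are elementary abelian $2$-groups \cite{Sp,LV}. For a simple reflection $t$, let $\pi_t$ be the corresponding $\bP^1$-fibration of $\cB$, and put $\Theta_t=\pi_t^*\pi_{t*}$.

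\subsection{Cleanness}
Let $\Pi$ be a $\psi$-stable set of simple reflections. Put
\[
D_\Pi=\{b\in\cB\mid\pos(b,\psi b)=w_\Pi\},\qquad D_{\leq\Pi}=\{b\in\cB\mid\pos(b,\psi b)\in W_\Pi\}.
\]
Then $D_{\leq\Pi}$ is the preimage of the fixed locus of $\psi$ in the partial flag variety of type $\Pi$. This fixed locus is smooth, and tangent spaces show that its components are $K$-orbits. The subset $D_\Pi$ is open in $D_{\leq\Pi}$. So it is smooth, and its components have disjoint closures.

Let $j:D_\Pi\to\cB$ be the inclusion. A sheaf on $\cB$ is \emph{cuspidal} if, for some $\Pi$, it has the form $j_!\cL$, where $\cL$ is a $K$-equivariant local system and $\Theta_tj_!\cL=0$ for all $t\in\Pi$. We allow $\Pi=\emptyset$.

\begin{lem}\label{l:clean}
If $j_!\cL$ is cuspidal, then $j_!\cL\to j_*\cL$ is an isomorphism.
\end{lem}
\begin{proof}
We work on one component $Y$ of $D_{\leq\Pi}$ meeting $D_\Pi$. Since $\cL$ is self-dual, $j_*\cL$ is a shift of $\bD j_!\cL$. So $\pi_{t*}$ kills the cone $\cN$ of our map for all $t\in\Pi$.

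Suppose $\cN\neq0$, and let $Q$ be an orbit of maximal dimension on which it is nonzero. Then $\overline Q\neq Y$. Since $K$ is transitive on the base of the flag bundle $Y$, there is $t\in\Pi$ with $\pi_t^{-1}\pi_t\overline Q\neq\overline Q$. The open orbit in $\pi_t^{-1}\pi_tQ$ has larger dimension than $Q$. Hence the restriction of $\cN$ to a fiber of $\pi_t$ meeting $Q$ is nonzero and has finite support. This contradicts $\pi_{t*}\cN=0$.
\end{proof}

\subsection{Algebraic cycles}
Take Chow groups with coefficients in $\bZ[1/2p]$. Say that a variety $Y$ has the \emph{K\"unneth property} if $\CH_*(Y)\otimes\CH_*(V)\to\CH_*(Y\times V)$ is onto for every variety $V$. A point and $\bA^1$ have this property. It passes to products and to open subsets. By the localization sequence, it holds for $Y$ if it holds for a closed subset and its complement. It passes from $Y'$ to $Y$ along a finite flat map $f:Y'\to Y$ of degree two, because $f_*f^*=2$.

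For $b\in\cB$ and a word $\mathbf t=(t_1,\dots,t_n)$ in the simple reflections, let
\[
\Gamma(b,\mathbf t)=\{(b_0,\dots,b_n)\in\cB^{n+1}\mid b_0=b,\ \pi_{t_i}(b_{i-1})=\pi_{t_i}(b_i)\}.
\]
This is a smooth projective variety. Let $e:\Gamma(b,\mathbf t)\to\cB$ be the last projection.

\begin{lem}\label{l:Kunneth}
Let $\widetilde Q$ be a $K$-equivariant finite \'etale cover of a $K$-orbit in $\cB$. Then $Y(b,\mathbf t)=\Gamma(b,\mathbf t)\times_\cB\widetilde Q$ has the K\"unneth property for all $b$ and $\mathbf t$.
\end{lem}
\begin{proof}
We use induction on $n$. For $n=0$ the variety is finite. For $n>0$, let $\bP^1$ be the fiber of $\pi_{t_1}$ through $b$, and let $P\subset L$ be its stabilizer. The map $b_1:Y(b,\mathbf t)\to\bP^1$ is equivariant for $K\cap P$. Its fibers are the varieties $Y(b_1,\mathbf t')$, where $\mathbf t'=(t_2,\dots,t_n)$.

We claim that there are a curve $A\in\{\bA^1,\bGm\}$, a morphism $f:A\to K\cap P$, and a point $b'\in\bP^1$, such that $a\mapsto f(a)b'$ is finite flat of degree at most two onto an open subset of $\bP^1$. Choose a $\psi$-stable maximal torus in $b$, and let $\pm\gamma$ be the roots of the Levi subgroup of $P$.

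If $\psi\gamma=\pm\gamma$, then $\psi$ preserves the group generated by $U_{\pm\gamma}$. So $K$ contains a root subgroup or a maximal torus of this group, and we take $A$ to be that subgroup. Otherwise, choose the sign of $\gamma$ so that $\psi U_\gamma$ lies in the unipotent radical $R_uP$. Then $U_\gamma$ and $\psi U_\gamma$ generate a $\psi$-stable unipotent subgroup of $P$. Let $f(a)$ be the image of $u=u_\gamma(a)\psi(u_\gamma(a))$ under the retraction of Lemma \ref{l:sqrt}(i). Since $u\psi(u)^{-1}\in R_uP$, the element $f(a)$ acts on $\bP^1$ as $u_\gamma(a)$ does. This proves the claim.

The pullback of $Y(b,\mathbf t)$ to $A$ is $A\times Y(b',\mathbf t')$, and only finitely many fibers lie outside the image of $A$. The induction hypothesis and the properties listed above finish the proof.
\end{proof}

\begin{prop}\label{p:generic}
Suppose that $b\in\cB$ is opposite to $\psi b$. For every cuspidal sheaf $\cC$ and every word $\mathbf t$, the stalk $(\Theta_{t_1}\cdots\Theta_{t_n}\cC)_b$ is good.
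\end{prop}
\begin{proof}
The components of $D_\Pi$ are $K$-orbits, by the argument of Proposition \ref{p:orbits}(i). So we may assume that $\cC$ is the extension by zero of a rank one local system $\cL$ on one orbit $Q$. Put $\Gamma=\Gamma(b,\mathbf t)$. The stalk in question is $R\Gamma(\Gamma,e^*\cC)$.

Let $\mathfrak b$ be the Lie algebra of $b$. From $\mathfrak l=\mathfrak b+\psi\mathfrak b$ we get $\mathfrak l=\mathfrak b+\mathfrak l^\psi$, so the orbit map $K\to\cB$ of $b$ is smooth. By base change, $K\times\Gamma$ is smooth over the variety of all sequences $(b_0,\dots,b_n)$ of type $\mathbf t$. Hence the map $K\times\Gamma\to\cB$, $(h,\gamma)\mapsto he(\gamma)$, is smooth. It follows that $e^{-1}(Q)$ is smooth. By Lemma \ref{l:clean} and smooth base change, $e^*\cC$ is both the $!$-extension and the $*$-extension of $e^*\cL$. Therefore
\[
H_c^\bullet(e^{-1}Q,e^*\cL)\xrightarrow{\sim}H^\bullet(\Gamma,e^*\cC)\xrightarrow{\sim}H^\bullet(e^{-1}Q,e^*\cL).
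\]
Let $\widetilde Q\to Q$ be the double cover defined by $\cL$, and let $Y=Y(b,\mathbf t)$. Since $2\in\Lambda^\times$, the group $H^\bullet(\Gamma,e^*\cC)$ is a summand of the image of $H_c^\bullet(Y,\Lambda)\to H^\bullet(Y,\Lambda)$.

The variety $Y$ is smooth, so this last map is the action of the class of the diagonal. By Lemma \ref{l:Kunneth}, the diagonal equals $\sum_ia_i\times a_i'$ in $\CH_*(Y\times Y)$ for some cycles $a_i,a_i'$. The map is therefore
\[
\eta\longmapsto\sum_i\Big(\int_Y\eta\cup\mathrm{cl}(a_i)\Big)\mathrm{cl}(a_i').
\]
Its image lies in the span of the cycle classes, so it is good.
\end{proof}

\section{The affine Hecke action}\label{s:Hecke}

\subsection{Bott--Samelson complexes}
For $y\in W$, define $\Delta_y\cF=m_!(\Lambda\,\widetilde\boxtimes\,\cF)$, where $m:IyI\times^ILX\to LX$ is the action map. Define $\Theta_s$ in the same way from $P_s$. By proper base change,
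\begin{equation}\label{eq:stalk}
(\kappa_x^*\Delta_y\cF)_b=R\Gamma_c\big(\{c\in\Fl\mid\pos(b,c)=y\},\ \kappa_x^*\cF\big).
\end{equation}
For the same reason, the functor $\cF\mapsto\kappa_x^*\cF|_{\cB_J}$ commutes with $\Theta_t$ for $t\in J$.

We have $\Delta_y\Delta_{y'}=\Delta_{yy'}$ when lengths add. The Bruhat decomposition also gives:
\begin{itemize}
\item[(H1)] If $ys>y$, there is a triangle $\Delta_{ys}\cF\to\Delta_y\Theta_s\cF\to\Delta_y\cF\to$.
\item[(H2)] If $ys<y$, then $\Delta_y\Theta_s=\Delta_{ys}\Theta_s\langle-1\rangle$.
\item[(H3)] If $ys=ty>y$ with $t\in\Sigma$, then $\Delta_y\Theta_s=\Theta_t\Delta_y$.
\end{itemize}

A sheaf $\cC=j_{v!}\cL_{\xi,v}$ on $LX$ is \emph{cuspidal} if $v$ is reduced and $\Theta_s\cC=0$ for all descents $s$ of $v$. A \emph{Bott--Samelson complex} is a complex $\Theta_{s_1}\cdots\Theta_{s_n}\cC$ with $\cC$ cuspidal.

\begin{lem}\label{l:enough}
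\begin{itemize}
\item[(i)] If $j_{v!}\cL_{\xi,v}$ is cuspidal, then $j_{v!}\cL_{\xi,v}\cong j_{v*}\cL_{\xi,v}$.
\item[(ii)] For each $(\xi,v)\in\sD$ there is a Bott--Samelson complex which is supported on $\overline\cO_v$ and whose restriction to $\cO_v$ has $\cL_{\xi,v}$ as a summand.
\end{itemize}
\end{lem}
\begin{proof}
Fix $x\in\cO_v$, and put $\psi=\psi_x$ and $\cL=\cL_{\xi,v}$.

(i). Let $J$ be the set of descents. By Proposition \ref{p:orbits}(iii), $P_J\cdot x$ is closed. The maps $P_J\to P_J\cdot x$, $g\mapsto g^{-1}\cdot x$, and $P_J\to\cB_J$ are \'etale locally trivial with pro-smooth fibers. By smooth base change, it suffices to prove the assertion for $\kappa_x^*j_{v!}\cL|_{\cB_J}$. This is Lemma \ref{l:clean} with $\Pi=J$.

(ii). We use induction on $l(w_v)$. For a descent $s$ as in Lemma \ref{l:descent}, let $U_s\subset P_s/I$ be the preimage of $\cO_v$. It is $\bA^1$ in case (i) of that lemma, and $\bGm$ in case (ii). Suppose first that $v$ is reduced and that $\kappa_x^*\cL$ is nonconstant on each $U_s$. Then $H_c^\bullet(U_s,\kappa_x^*\cL)=0$, so $j_{v!}\cL$ is cuspidal and we are done.

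Otherwise $\kappa_x^*\cL$ is constant on some $U_s$. Its equivariant structure is then given by a character $\chi$ of $\pi_0(P_s^\psi)$. Let $U'$ be a $P_s^\psi$-orbit in the complement of $U_s$. It has one or two points. It corresponds to an orbit $\cO_{v'}$ with $l(w_{v'})<l(w_v)$, and $\chi$ defines a local system $\cL'$ on $\cO_{v'}$. Let $\cF'$ be the complex given by induction for $\cL'$.

Then $\Theta_s\cF'$ is supported on $P_s\cdot\overline\cO_{v'}=\overline\cO_v$. The boundary of $\cO_{v'}$ does not meet $P_s\cdot x$, by comparing lengths. So the stalk of $\Theta_s\cF'$ at $x$ has $\chi\otimes\Lambda[U']$ as an equivariant summand. Since $2\in\Lambda^\times$, this in turn has $\chi$ as a summand.
\end{proof}

\subsection{Restriction to a stable parahoric}
The next proposition replaces the contracting slices.

\begin{prop}\label{p:restrict}
Let $x$ be a reduced point with set of descents $J$. Let $y\in{}^JW$, and let $\cC$ be a cuspidal sheaf on $LX$. Then
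\[
\cA=\kappa_x^*(\Delta_y\cC)|_{\cB_J}
\]
is a finite direct sum of complexes $\cC_i\langle-m_i\rangle$, where each $\cC_i$ is cuspidal for $(L_J,\psi_x)$.
\end{prop}
\begin{proof}
Put $\psi=\psi_x$ and $P=P_J$. Let $\cO'$ be the orbit carrying $\cC$, let $J'$ be its set of descents, and let $D=\kappa_x^{-1}(I\backslash\cO')\subset\Fl$. We may assume $D\neq\emptyset$. Then $x$ and $\cO'$ determine the same $\omega\in\Omega$, so $*$ preserves both $J$ and $J'$.

For $c\in\Fl$, let $P'_c\supset c$ be the parahoric subgroup of type $J'$, and let $L'_c$ be its reductive quotient. If $c\in D$, then $\pos(c,\psi c)=w_{J'}$ by \eqref{eq:pos}. So $P'_c$ is $\psi$-stable, and $c$ and $\psi c$ define opposite Borel subgroups of $L'_c$.

Write $y=du$, with $u\in W_{J'}$ and $d$ minimal in $dW_{J'}$. Then $d\in{}^JW$. By (H1) we have $\Delta_s\cC=\cC[-1]$ for $s\in J'$, so $\Delta_y\cC=\Delta_d\cC[-l(u)]$. For $b\in\cB_J$ put $E_b=\{c\mid\pos(b,c)=d\}$. By (W2) this is a $P^+$-orbit. By (W3) the map $c\mapsto P'_c$ is injective on it.

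\emph{Case 1: there is $s\in J'$ with $dsd^{-1}\notin J$.} Then $ds\in{}^JW$ by (W1). Let $c\in E_b$, and let $U$ be the image of $P^+\cap P'_c$ in $L'_c$. By the injectivity just noted, $U$ fixes $c$. By (W2) applied to $ds$, it is transitive on the other points of the $s$-line through $c$. So $U$ is a nontrivial unipotent subgroup of the Borel subgroup $c$. If $c$ were in $D$, then $U$ would be $\psi$-stable and would lie in two opposite Borel subgroups, which is impossible. Hence $E_b\cap D=\emptyset$ for all $b$, and $\cA=0$ by \eqref{eq:stalk}.

\emph{Case 2: $\Pi=dJ'd^{-1}$ is contained in $J$.} Then $y\in W_Jd$, so $y=d$. By (H3), $\Theta_t\cA=0$ for all $t\in\Pi$.

Suppose that $c\in E_b\cap D$. We compute $\pos(b,\psi c)$ in two ways. Passing through $c$ gives $dw_{J'}=w_\Pi d$. Passing through $\psi b$ gives $zd^*$, where $z=\pos(b,\psi b)\in W_J$ and $d^*\in{}^JW$. Lengths add in both cases. Hence $z=w_\Pi$ and $d^*=d$. So $\Pi^*=\Pi$ and $b\in D_\Pi$.

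Next, $\psi$ preserves the $P^+$-conjugacy class of $P'_c$. By Lemma \ref{l:sqrt}(ii), the $\psi$-stable members of this class form one orbit of $(P^+)^\psi$. By injectivity,
\[
E_b\cap D=(P^+)^\psi c.
\]
This is an orbit of a connected pro-unipotent group, so it is an affine space $\bA^m$. The sheaf $\kappa_x^*\cC$ is constant of rank one on it. By \eqref{eq:stalk}, $\cA_b\cong\Lambda\langle-m\rangle$.

Finally, $\cA$ is $P^\psi$-equivariant, and $P^\psi\to L_J^\psi$ is onto with connected kernel. So the cohomology sheaves of $\cA$ are $L_J^\psi$-equivariant. We have shown that $\cA$ vanishes outside $D_\Pi$, and that on each component of $D_\Pi$ it is zero or of the form $\cL\langle-m\rangle$. The closures of these components are disjoint and are unions of $t$-lines for $t\in\Pi$. So $\cA$ is the direct sum of these pieces, and each piece is killed by $\Theta_t$ for $t\in\Pi$.
\end{proof}

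\section{Parity vanishing and purity}\label{s:main}

\subsection{Stalks and costalks of Bott--Samelson complexes}

\begin{prop}\label{p:stalks}
Let $\cF$ be a Bott--Samelson complex. For every $v\in\sV$, the stalks of $j_v^*\cF$ and of $j_v^!\cF$ are good.
\end{prop}
\begin{proof}
\emph{Step 1.} Fix a reduced point $x$ with set of descents $J$. We claim that
\begin{equation}\label{eq:claim}
(\Theta_{t_1}\cdots\Theta_{t_r}\Delta_y\cF)_x\ \text{ is good for all }y\in{}^JW,\ r\geq0,\ t_1,\dots,t_r\in J.
\end{equation}
The base point of $\cB_J$ is opposite to its image under $\psi_x$. So for cuspidal $\cF$, the claim follows from Propositions \ref{p:restrict} and \ref{p:generic}.

Assume \eqref{eq:claim} for $\cF$, and consider $\Theta_s\cF$. If $ys\in{}^JW$, then (H1) and (H2) show that $\Delta_y\Theta_s\cF$ is an extension of $\Delta_y\cF$ and $\Delta_{ys}\cF$, up to $\langle-1\rangle$. Otherwise (W1) and (H3) give $\Delta_y\Theta_s\cF=\Theta_t\Delta_y\cF$ with $t\in J$. In both cases \eqref{eq:claim} holds for $\Theta_s\cF$.

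\emph{Step 2.} Let $v\in\sV$. Repeated use of Lemma \ref{l:descent}(i) gives a reduced point $x\in LX_{w_J\omega}$ and an element $y\in W$ with
\[
\cO_v=Iy^{-1}I\cdot x,\qquad w_v=y^{-1}w_J\omega\,\theta(y),\qquad l(w_v)=l(w_J)+2l(y).
\]
In particular $l(y^{-1}w_J)=l(y)+l(w_J)$, so $y\in{}^JW$. The map $\kappa_x$ sends the affine space $IyI/I$ into $I\backslash\cO_v$, so the cohomology sheaves of $\kappa_x^*\cF$ are constant there. By \eqref{eq:stalk}, the cohomology of $(\Delta_y\cF)_x\langle l(y)\rangle$ is that of the stalk of $\cF$ on $\cO_v$. This stalk is therefore good, by Step 1.

\emph{Step 3.} Write $\cF=\Theta_{s_1}\cdots\Theta_{s_n}\cC$, where $\cC$ is carried by the orbit $\cO'$. Let $V=P_{s_1}\times^I\cdots\times^IP_{s_n}\times^I\cO'$, and define $\overline V$ in the same way from $\overline{\cO'}$. Let $j:V\to\overline V$ be the inclusion, and let $m:\overline V\to LX$ be the action map, which is proper and fp. By Lemma \ref{l:enough}(i), on a chart we have
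\begin{equation}\label{eq:chart}
\cF_S=m_{S*}j_{S!}\cL_S,\qquad j_{S!}\cL_S\cong j_{S*}\cL_S,
\end{equation}
where $\cL_S$ is a local system of order at most two on $V_S$. Apply Lemma \ref{l:smooth} to the components of $V_S$. It gives $\cF_S=\bigoplus_i\cF_i$ with $\bD\cF_i\cong\cF_i\langle d_i\rangle$. By Step 2, $\bD\cF_S$ has good stalks, and its cohomology sheaves are locally constant on $S_v$. Now apply Lemma \ref{l:smooth} to $S_v$. It shows that $j_v^!\cF_S=\bD j_v^*\bD\cF_S$ has good stalks.
\end{proof}

\subsection{Parity sheaves}
\begin{proof}[Proof of Theorem \ref{t:parity}]
We follow the formal argument of \cite[\S2]{JMW}. By Proposition \ref{p:orbits}, the equivariant group $\mathrm{Ext}^\bullet(\cL_{\xi,v},\cL_{\eta,v})$ vanishes for $\xi\neq\eta$. For $\xi=\eta$ it is the cohomology of the classifying space of a torus. So an even complex on a single orbit is the sum of its shifted cohomology sheaves.

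Let $\cF$ be $*$-even and $\cG$ be $!$-even. Induction on the number of orbits, using the gluing triangles, gives two facts. The space $\Hom(\cF,\cG[n])$ is finite dimensional, and is zero for odd $n$. Restriction to an open union of orbits is surjective on these spaces. In particular, even complexes form a Krull--Schmidt category.

By Lemma \ref{l:enough}(ii) and Proposition \ref{p:stalks}, some Bott--Samelson complex has an indecomposable even summand $\cE_{\xi,v}$ which is supported on $\overline\cO_v$ and whose restriction to $\cO_v$ contains $\cL_{\xi,v}$. The endomorphism ring of this restriction is a quotient of a local ring. So the restriction equals $\cL_{\xi,v}$.

We next prove the following.
\begin{itemize}
\item[($\dagger$)] If $\cG$ is even and $j_u^!\cG\to j_u^*\cG$ is nonzero on $\sH^n$, then $\cG$ has a summand $\cE_{\eta,u}[-n]$ for some $\eta$.
\end{itemize}
Indeed, for some $\eta$ there are maps $\cL_{\eta,u}[-n]\to j_u^!\cG\to j_u^*\cG\to\cL_{\eta,u}[-n]$ whose composite is invertible. Apply the surjectivity above on $\overline\cO_u$, to the $!$-restriction and the $*$-restriction of $\cG$. It extends the outer maps to $\cE_{\eta,u}[-n]\to\cG\to\cE_{\eta,u}[-n]$. This composite is not nilpotent, so it is invertible.

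Now let $\cG$ be any indecomposable even complex. Applying ($\dagger$) to an orbit that is open in its support shows that $\cG$ is an even shift of some $\cE_{\eta,u}$. This proves (i). For (ii), note that $\Theta_s\cE_{\xi,v}$ is a summand of a Bott--Samelson complex.
\end{proof}

\begin{rem}\label{r:two}
Let $G=\bGm$ and $\theta(g)=g^{-1}$. Every orbit is closed, with stabilizer $\mu_2$. For $\Lambda=\bF_2$, the cone of the nonzero map $\Lambda[-3]\to\Lambda$ is even and indecomposable, but it is not a shifted local system. So Theorem \ref{t:parity}(i) fails in characteristic $2$.
\end{rem}

\subsection{IC complexes}
\begin{proof}[Proof of Theorem \ref{t:purity}]
Let $\cE=\cE_{\xi,v}$. It is a summand of a Bott--Samelson complex $\cF$ supported on $\overline\cO_v$. By Lemma \ref{l:smooth}, the sheaf $j_{S!}\cL_S$ in \eqref{eq:chart} is a sum of shifted IC complexes of local systems with finite monodromy. By the decomposition theorem \cite{BBD}, $\cF_S$ is a sum of shifted simple perverse sheaves. Hence so is $\cE_S$.

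Suppose that the support of one of these summands of $\cE_S$ has its generic point in $S_u$, with $u\neq v$. Then $j_u^!\cE\to j_u^*\cE$ is nonzero on some cohomology sheaf. By ($\dagger$), this contradicts the indecomposability of $\cE$. So all summands are intermediate extensions from $S_v$, and $\cE=\IC_{\xi,v}$.

The perverse filtration of $\cF_S$ is stable under Frobenius and splits over $k$. The isotypic parts of the perverse cohomology sheaves are stable under a power of Frobenius. So their stalks and costalks, with the corresponding shifts, are Frobenius equivariant subquotients of those of $\cF_S$. For each component of $S_v$, one of these parts is the IC complex of $\cL_{\xi,v}$ on that component, tensored with a nonzero multiplicity space. The multiplicity space is a subquotient of a stalk of $\sH^0\cF$, so Frobenius acts on it with roots of unity as eigenvalues. The purity statement now follows from Proposition \ref{p:stalks}.

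Finally, let $O$ be an orbit of a parahoric subgroup $P$. We may assume $P\supset I$. Then $O$ is a finite union of $I$-orbits, and one of them, $\cO_v$, is open and dense. Its translates cover $O$, so Lemma \ref{l:smooth} applies to $O$. Hence the IC complex of an equivariant local system on $O$ is that of its restriction to $\cO_v$. This is a direct sum of complexes $\IC_{\xi,v}$.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Poincar\'e polynomials and $\ell$-canonical bases}
Let $M$ be the free $\bZ[\bq^{\pm1}]$-module with basis $m_{\eta,u}$, for $(\eta,u)\in\sD$. For an even complex $\cF$ put
\[
\ch\cF=\sum_{\eta,u,i}[\sH^{2i}(j_u^*\cF):\cL_{\eta,u}]\,\bq^i\,m_{\eta,u}.
\]
The coefficients of $\ch\cE_{\xi,v}$ lie in $\bN[\bq^{\pm1}]$. For $\Lambda=\bQl$ they lie in $\bN[\bq]$, by Theorem \ref{t:purity}. In the settings of \cite{CY1,CY2} they are then the affine and twisted affine Kazhdan--Lusztig--Vogan polynomials.

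\begin{cor}
The Hecke algebra of $(W,\Sigma)$ acts on $M$ so that $(T_s+1)\ch\cF=\ch\Theta_s\cF$ for all even $\cF$. This action does not depend on $\Lambda$. For each $\Lambda$, the elements $\ch\cE_{\xi,v}$ form a basis of $M$, in which every $T_s+1$ has matrix entries in $\bN[\bq^{\pm1}]$.
\end{cor}
\begin{proof}
By Theorem \ref{t:parity}(i) and triangularity, $\ch$ identifies the split Grothendieck group of even complexes with $M$. The split Grothendieck ring of $I$-equivariant even complexes on $\Fl$ is the Hecke algebra, by the argument of \cite[\S4.1]{JMW}. Theorem \ref{t:parity}(ii) gives the action and the positivity.

For the independence of $\Lambda$, fix $x$ and put $\cG=\kappa_x^*\cF$ on $\bP^1=P_s/I$. The open $P_s^{\psi_x}$-orbit $U$ is $\bP^1$, $\bA^1$ or $\bGm$. Since $\cF$ and $\Theta_s\cF$ are even, we have exact sequences
\[
0\to H_c^{2i}(U,\cG)\to\sH^{2i}(\Theta_s\cF)_x\to H^{2i}(\bP^1\setminus U,\cG)\to H_c^{2i+1}(U,\cG)\to0.
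\]
On each orbit, $\cG$ is a sum of shifted local systems of order at most two. The cohomology of these, as a representation of $\pi_0(I^{\psi_x})$, is given by the same sign characters for every $\Lambda$. So $\ch\Theta_s\cF$ is obtained from $\ch\cF$ by a linear rule that does not involve $\Lambda$.
\end{proof}

\subsection{Integral cohomology of fibers}
\begin{cor}
Let $\cO$ be a closed $I$-orbit, and let $Y$ be a fiber of the map
\[
P_{s_1}\times^I\cdots\times^IP_{s_n}\times^I\cO\to LX.
\]
For $\ell\nmid2p$, the $\bZ_\ell$-module $H^\bullet(Y,\bZ_\ell)$ is free and is concentrated in even degrees.
\end{cor}
\begin{proof}
The constant sheaf on $\cO$ is cuspidal. So $H^{\mathrm{odd}}(Y,\bF_\ell)=0$ by Proposition \ref{p:stalks}. Now apply the universal coefficient theorem.
\end{proof}

\subsection{Dimensions of orbits}
Let $LX$ be the twisted loop space of \cite{CY2}. By \cite[Theorem 5 and Proposition 10]{CY2}, its orbit closures are irreducible and placid. Moreover, there is a function $\delta:\sV\to\bZ$ such that $\delta(v)-\delta(u)$ is the codimension of $\cO_u$ in $\overline\cO_v$ whenever $u\leq v$. Remark 11 of that paper leaves open whether $\delta$ takes the same value on all closed orbits in a connected component. Put
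\[
d(v)=\tfrac12\Big(l(w_v)+\dim\ker\big(w_v\theta+1\mid X_*(T)_{\mathbb Q}\big)\Big).
\]
This is the affine form of the length function of \cite{RS}.

\begin{prop}
The function $\delta-d$ is constant on each connected component of $LX$. In particular, $\delta$ takes the same value on all closed orbits in a component.
\end{prop}
\begin{proof}
Write $u\lessdot v$ if $\overline\cO_u$ is an irreducible component of $\overline\cO_v\setminus\cO_v$. The embedding $\cO_v\to\overline\cO_v$ is affine, being a base change of the embedding of a Schubert cell in its closure. So $u\lessdot v$ implies $\delta(v)=\delta(u)+1$. It suffices to show that it also implies $d(v)=d(u)+1$.

Let $s*u$ be the dense orbit in $P_s\cdot\cO_u$. The map $u\mapsto s*u$ preserves $\leq$. Suppose $s*u\neq u$. Then $w_{s*u}>w_u$, and there are two possibilities. If $w_{s*u}=sw_u\theta(s)$, the length grows by two and $w_u\theta$ is replaced by a conjugate. Otherwise $w_{s*u}=sw_u=w_u\theta(s)$. Then the length grows by one, and so does the dimension of the $(-1)$-eigenspace, because $w_u\theta$ fixes $\alpha_s$. In both cases $d(s*u)=d(u)+1$.

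Now let $u\lessdot v$, and use induction on $l(w_v)$. By Lemma \ref{l:descent}, we have $v=s*v'$ for some $s$ and some $v'<v$, and $\overline\cO_v=P_s\cdot\overline\cO_{v'}$. If $s*u\neq u$, then $s*u=v$ and we are done. Otherwise $u=s*u'$ for some $u'<v'$. Choose $u''$ with $u'\leq u''\lessdot v'$. By induction $d(u'')=d(v)-2$, so $s*u''\neq v$. Since $u\leq s*u''\leq v$, we get $s*u''=u$. Also $u''\neq u$, since otherwise $u<v'<v$. Hence $d(u)=d(u'')+1=d(v)-1$.

For a closed orbit, $w_v$ lies in $\Omega$. It is therefore determined by the connected component of $LG$ containing the orbit, and so is $d(v)$.
\end{proof}

\begin{thebibliography}{AMM}
\bibitem[AMM]{AMM} B. Antieau, A. Mathew, M. Morrow, \emph{The $K$-theory of perfectoid rings}, Doc. Math. 27 (2022); arXiv:2203.06472.
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
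\bibitem[BS]{BS} B. Bhatt, P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem[BKV]{BKV} A. Bouthier, D. Kazhdan, Y. Varshavsky, \emph{Perverse sheaves on infinite-dimensional stacks, and affine Springer theory}, Adv. Math. 408 (2022).
\bibitem[C]{C} T.-H. Chen, \emph{Geometric Langlands on the twistor $\bP^1$ and relative derived Satake}, arXiv:2612.00877.
\bibitem[CY1]{CY1} T.-H. Chen, L. Yi, \emph{Singularities of orbit closures in loop spaces of symmetric varieties}, arXiv:2310.20006.
\bibitem[CY2]{CY2} T.-H. Chen, L. Yi, \emph{Singularities of orbit closures in loop spaces of symmetric varieties II: twisted cases}, arXiv:2609.39079.
\bibitem[CY3]{CY3} T.-H. Chen, L. Yi, \emph{Matsuki duality for loop groups}, arXiv:2604.15712.
\bibitem[D]{D} V. Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in The Unity of Mathematics, Birkh\"auser, 2006; arXiv:math/0309155.
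\bibitem[JMW]{JMW} D. Juteau, C. Mautner, G. Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014).
\bibitem[LV]{LV} G. Lusztig, D. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983).
\bibitem[MS]{MS} J. G. M. Mars, T. A. Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory 2 (1998).
\bibitem[NV]{NV} N. Nissan, Y. Varshavsky, \emph{Witt affine Springer theory}, arXiv:2601.09798.
\bibitem[PR]{PR} G. Pappas, M. Rapoport, \emph{Twisted loop groups and their affine flag varieties}, with an appendix by T. Haines and M. Rapoport, Adv. Math. 219 (2008).
\bibitem[RS]{RS} R. W. Richardson, T. A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990).
\bibitem[Sh]{Sh} G. Shtotland, \emph{Iwahori Matsumoto presentation for modules of Iwahori fixed functions on symmetric spaces}, arXiv:2406.16070.
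\bibitem[SVW]{SVW} W. Soergel, R. Virk, M. Wendt, \emph{Equivariant motives and geometric representation theory}, arXiv:1809.05480.
\bibitem[Sp]{Sp} T. A. Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. 6 (1985).
\bibitem[T]{T} B. Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma 2 (2014).
\bibitem[Z]{Z} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).
\end{thebibliography}

\end{document}
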